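\documentclass[reqno,a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{lettertheorem}{Theorem}
\newtheorem{letterlemma}[lettertheorem]{Lemma}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\nm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\tr}{tr}

\newenvironment{Prf}[1]{\medskip\noindent\emph{Proof of #1.}}{\hfill$\Box$\medskip}

\begin{document}

\title[Hardy operator with matrix weights]{Hardy operator with matrix weights: optimal dependence on the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Hardy inequality, matrix weight, Muckenhoupt condition, degenerate kernel, sharp constant.}

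\begin{abstract}
We study the best constant $N$ in the inequality
$$
\Big(\int_0^\infty\Big|V(y)\int_0^yF(x)\,dx\Big|^q\,dy\Big)^{\frac1q}\le N\Big(\int_0^\infty|U(x)F(x)|^p\,dx\Big)^{\frac1p},
$$
where $U$ and $V$ are $d\times d$ matrix weights. J.~Chen has compared $N$ with a Muckenhoupt type quantity $B$. His constants are optimal for $p=q=2$, but for general exponents they grow exponentially with $d$. For all $1<p<\infty$ and $0<q<\infty$ we find the optimal powers in $d^{-\alpha}B\lesssim N\lesssim d^{\beta}B$. For $q<1$ even the equivalence of $N<\infty$ and $B<\infty$ is new. Moreover, for $p=q$ we show that $N\le p^{1/p}(p')^{1/p'}d\,M$, where $M$ is the largest norm of the operator across a single point, and that this constant is the best possible for every $p$ and $d$.
\end{abstract}

\maketitle

\section{Introduction}

Let $|\cdot|$ denote the Euclidean norm on $\C^d$ and $\nm{\cdot}$ the corresponding operator norm. A matrix weight is a measurable function $W$ on $(0,\infty)$ whose values are positive definite $d\times d$ matrices, and such that $W$ and $W^{-1}$ are locally integrable. For two matrix weights $U$ and $V$, we are interested in the inequality
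\begin{equation}\label{eq:hardy}
\Big(\int_0^\infty\Big|V(y)\int_0^yF(x)\,dx\Big|^q\,dy\Big)^{\frac1q}\le N\Big(\int_0^\infty|U(x)F(x)|^p\,dx\Big)^{\frac1p}.
\end{equation}
Unless otherwise stated, $1<p<\infty$, $0<q<\infty$ and $p'=\frac p{p-1}$. The substitution $f=UF$, $A=U^{-1}$ leads to the operators
$$
Hf(y)=V(y)\int_0^yA(x)f(x)\,dx,\qquad \K h(y)=\int_0^yk(x,y)h(x)\,dx,
$$
where $k(x,y)=\nm{V(y)A(x)}$. Clearly $|Hf|\le\K|f|$. All our inequalities hold for arbitrary measurable $d\times d$ matrix functions $A$ and $V$, and we prove them in that generality.

Put $\Omega_n=\{x\in(\frac1n,n):\nm{A(x)}\le n,\ \nm{V(x)}\le n\}$. We write $N_{p,q}$ for the norm of $H:L^p\to L^q$, computed on bounded functions that vanish outside some $\Omega_n$, and $\nm{\K}_{p,q}$ for the norm of $\K:L^p\to L^q$. If $U,V$ are matrix weights and $\K$ is bounded, then $Hf$ converges absolutely for every $f\in L^p$, and an approximation argument shows that $N_{p,q}$ is the best constant in \eqref{eq:hardy}.

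There are two natural quantities to compare with $N_{p,q}$. The first one is
$$
M_p=\sup_{t>0}\nm{\chi_{(t,\infty)}H\chi_{(0,t)}}_{L^p\to L^p},
$$
computed on the same functions. The second one is built from the mixed norms
$$
[X,Y]=\Big(\int_Y\Big(\int_Xk(x,y)^{p'}\,dx\Big)^{\frac q{p'}}dy\Big)^{\frac1q},\qquad X,Y\subset(0,\infty).
$$
We say that finitely many triples $(a_i,t_i,b_i)$ form a \emph{system of cuts} if $0\le a_1<t_1<b_1\le a_2<t_2<b_2\le\cdots$, and we define
$$
B_{p,q}=\begin{cases}
\displaystyle\sup_{t>0}\,[(0,t),(t,\infty)],& p\le q,\\[2mm]
\displaystyle\sup\Big(\sum_i[(a_i,t_i),(t_i,b_i)]^r\Big)^{\frac1r},& q<p,\quad \frac1r=\frac1q-\frac1p,
\end{cases}
$$
the second supremum being taken over all systems of cuts.

The case $d=1$ is classical. There $M_p=B_{p,p}$, and Muckenhoupt's theorem \cite{Mu} says that
$$
M_p\le N_{p,p}\le c_pM_p,\qquad c_p=p^{\frac1p}(p')^{\frac1{p'}},
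$$
where $c_p$ cannot be improved. The other exponents were treated by Bradley \cite{Br}, Maz'ya and Rozin \cite{Ma}, Sawyer \cite{Sa}, Sinnamon \cite{Si}, and Sinnamon and Stepanov \cite{SS}. The matrix case has been studied recently by Chen \cite[Theorems~1.1--1.3]{Ch}.

\begin{lettertheorem}\label{th:chen}
Let $U$ and $V$ be $d\times d$ matrix weights.
\begin{itemize}
\item[(i)] If $1<p\le q<\infty$, then $d^{-1}B_{p,q}\le N_{p,q}\le\nm{\K}_{p,q}\le\big(\frac52(3^d-1)-d\big)B_{p,q}$.
\item[(ii)] If $1\le q<p\le\infty$, then $d^{-1}B_{p,q}\le N_{p,q}\le2(9^d-1)B_{p,q}$.
\item[(iii)] $d^{-1/2}B_{2,2}\le N_{2,2}\le2d^{1/2}B_{2,2}$ and $N_{2,2}\le2dM_2$, with optimal constants.
\end{itemize}
\end{lettertheorem}

The exponential factors in (i) and (ii) come from an induction on $d$, while (iii) rests on a matrix differential inequality which belongs to the Hilbert space setting. This leaves open the true dependence on the dimension for the other exponents. The range $q<1$ is not covered either. The aim of this paper is to answer both questions. We begin with $p=q$, where we obtain an exact matrix version of Muckenhoupt's theorem.

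\begin{theorem}\label{th:diag}
Let $1<p<\infty$. Then
\begin{equation}\label{eq:diagM}
M_p\le N_{p,p}\le\nm{\K}_{p,p}\le c_p\,d\,M_p.
\end{equation}
If $p\ge2$, then also
\begin{equation}\label{eq:diagB}
\nm{\K}_{p,p}\le c_p\,d^{\frac1{p'}}B_{p,p}.
\end{equation}
For every $d$, the supremum of $N_{p,p}/M_p$ over all pairs of matrix weights with $M_p<\infty$ equals $c_pd$. If $p\ge2$, the corresponding supremum of $N_{p,p}/B_{p,p}$ equals $c_pd^{1/p'}$.
\end{theorem}

The proof consists in foliating the triangle $\{x<y\}$ by curves adapted to the test functions, so that the integral along each curve is the trace of an operator of rank at most $d$. For convolution kernels on $L^2$, traces of Hankel operators have been used in this way in systems theory, see \cite{GCP}. Parametrizing the half-line by the mass of a test function is the device of Christ and Kiselev \cite{CK}. The extremal examples are sums of exponentials with widely separated rates, which are familiar from the theory of balanced truncation \cite[Chapter~7]{ZDG}.

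Our next result gives the order of growth for all exponents, in both directions.

\begin{theorem}\label{th:all}
Let $1<p<\infty$ and $0<q<\infty$, and set
$$
\alpha=\max\Big\{\frac12,\frac1{\max\{p,q\}}\Big\},\qquad
\beta=\begin{cases}
0,& p<q,\\
1/p',& p=q,\\
1,& 1\le q<p,\\
1/q,& q<1.
\end{cases}
$$
Then
\begin{equation}\label{eq:all}
d^{-\alpha}B_{p,q}\lesssim N_{p,q}\le\nm{\K}_{p,q}\lesssim d^{\beta}B_{p,q}.
\end{equation}
Both powers are optimal: for every $d$ there is a pair of matrix weights with $0<N_{p,q}\lesssim d^{-\alpha}B_{p,q}<\infty$, and a pair with $\infty>N_{p,q}\gtrsim d^\beta B_{p,q}>0$.

In particular, if $0<q<1$, then \eqref{eq:hardy} holds for some $N$ if and only if $B_{p,q}<\infty$.
\end{theorem}

For $q<p$, the upper estimate in \eqref{eq:all} follows from a covering property of the kernel $k$ in which no exponent appears.

\begin{theorem}\label{th:cover}
There is an absolute constant $C$ such that, for all measurable $f,g\ge0$,
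$$
\iint_{x<y}k(x,y)f(x)g(y)\,dx\,dy\le Cd\,\sup\sum_i\int_{t_i}^{b_i}\!\int_{a_i}^{t_i}k(x,y)f(x)g(y)\,dx\,dy,
$$
where the supremum is taken over all systems of cuts.
\end{theorem}

The obstacle here is that $k$ need not have finite rank, although $V(y)A(x)$ does. The key step is Lemma~\ref{le:dom}, which shows that a matrix of averages of $k$ has at most $2d$ rows in which the diagonal entry exceeds twice the sum of the others. As a consequence, only about $d$ scales can be active at a typical point.

Section~\ref{sec:kernels} collects the estimates for kernels of finite rank. Theorem~\ref{th:diag} is proved in Section~\ref{sec:diag}, and Theorems~\ref{th:all} and~\ref{th:cover} in Section~\ref{sec:all}. In Section~\ref{sec:fc} we discuss the endpoints and an application to differential operators.

We write $a\lesssim b$, or $b\gtrsim a$, when $a\le Cb$ with a constant $C$ that depends at most on $p$ and $q$. In particular, $C$ never depends on $d$ or on the weights.

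\section{Estimates for kernels of finite rank}\label{sec:kernels}

Replacing $A$ and $V$ by $A\chi_{\Omega_n}$ and $V\chi_{\Omega_n}$ does not increase $N_{p,q}$, $M_p$ or $B_{p,q}$. By monotone convergence, $\nm{\K}_{p,q}$ and $B_{p,q}$ are the limits of their truncated versions. So, when proving our inequalities, we may and do assume that
\begin{equation}\label{eq:standing}
\text{$A$ and $V$ are bounded Borel functions which vanish outside some interval $(0,R)$.}
\end{equation}
For bounded measurable sets $X,Y$ we consider the operator
$$
S_{X,Y}:L^p(X;\C^d)\to L^q(Y;\C^d),\qquad S_{X,Y}f(y)=V(y)\int_XA(x)f(x)\,dx.
$$

We need two known results. The first one is due to Johnson, K\"onig, Maurey and Retherford \cite{JKMR}.

\begin{letterlemma}\label{le:HT}
Let $2\le p<\infty$, and let $T$ be an integral operator on $L^p(J)$ with scalar kernel $\sigma$. Then its eigenvalues $z_i$, repeated according to algebraic multiplicity, satisfy
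$$
\sum_i|z_i|^p\le\int_J\Big(\int_J|\sigma(x,y)|^{p'}dx\Big)^{\frac p{p'}}dy,
$$
whenever the right-hand side is finite. Here $Tf(y)=\int_J\sigma(x,y)f(x)\,dx$.
\end{letterlemma}

The second one can be found in \cite[Chapter~11]{DJT}. Throughout the paper, $\varepsilon_1,\varepsilon_2,\dots$ are independent uniform random signs.

\begin{letterlemma}\label{le:KK}
For each $0<s<\infty$ and each seminorm $\rho$, the quantity $(\E\rho(\sum_i\varepsilon_iz_i)^s)^{1/s}$ is comparable to $\E\rho(\sum_i\varepsilon_iz_i)$, with constants depending only on $s$. Moreover, if $f_1,\dots,f_n$ belong to the unit ball of $L^p(X;\C^d)$, then $\E\nm{\sum_i\varepsilon_if_i}_p\lesssim n^{1/\min\{p,2\}}$.
\end{letterlemma}

Our first lemma controls $k$ on the diagonal. The reduction to a scalar kernel by a choice of directions is also used in \cite[Section~5.3]{Ch}.

\begin{lemma}\label{le:trace}
Let $q=p$ and let $J$ be a bounded interval. Then
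$$
\int_Jk(x,x)\,dx\le d\,\nm{S_{J,J}}.
$$
If $p\ge2$, then also $\int_Jk(x,x)\,dx\le d^{1/p'}[J,J]$.
\end{lemma}

\begin{proof}
Fix $0<\theta<1$. Using a countable dense subset of the sphere, choose measurable unit vectors $\xi(x),\eta(x)$ such that $\operatorname{Re}\eta(x)^*V(x)A(x)\xi(x)\ge\theta k(x,x)$. Let $T$ be the operator on $L^p(J)$ with kernel
$$
\sigma(x,y)=\eta(y)^*V(y)A(x)\xi(x).
$$
Then $\nm T\le\nm{S_{J,J}}$ and $|\sigma|\le k$.

We have $T=PQ$, where $Q\psi=\int_JA\xi\psi\in\C^d$ and $Pz=\eta^*Vz$. So the nonzero eigenvalues $z_i$ of $T$, with their multiplicities, are those of the $d\times d$ matrix $QP=\int_JA\xi\eta^*V$. Hence there are at most $d$ of them, and
$$
\theta\int_Jk(x,x)\,dx\le\operatorname{Re}\int_J\sigma(x,x)\,dx=\operatorname{Re}\tr QP\le\sum_i|z_i|.
$$
The last sum is at most $d\nm T$. If $p\ge2$, it is at most $d^{1/p'}[J,J]$ by H\"older's inequality and Lemma~\ref{le:HT}. Now let $\theta\to1$.
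\end{proof}

\begin{lemma}\label{le:dom}
Let $\mu_i,\nu_i$ be finite positive measures on $(0,R)$, indexed by a countable set, and put $m_{ij}=\iint k(x,y)\,d\mu_j(x)\,d\nu_i(y)$. Then, for $1\le s\le\infty$,
\begin{equation}\label{eq:dom}
\sum_im_{ii}\le d^{\frac1{s'}}\nm{(m_{ii})_i}_{\ell^s}+\sum_{i\ne j}m_{ij}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that the index set is finite and that every $m_{ii}$ is positive. Put
$$
\theta_i=\max\Big\{0,\,1-\sum_{j\ne i}\frac{m_{ij}}{m_{ii}}\Big\}.
$$
Then $0\le\theta_i\le1$ and $m_{ii}\le\theta_im_{ii}+\sum_{j\ne i}m_{ij}$. By H\"older's inequality, it is enough to prove that $\sum_i\theta_i\le d$.

Let $(x_i,y_i)$ be independent random pairs with distributions $m_{ii}^{-1}k\,d\mu_i\,d\nu_i$. The density of $x_i$ with respect to $\mu_i$ is
$$
\varphi_i(x)=\frac1{m_{ii}}\int k(x,y)\,d\nu_i(y).
$$
Almost surely $k(x_i,y_i)>0$ and $\varphi_i(x_i)>0$, so we can define
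$$
Z_i=\frac{\varphi_i(x_i)}{k(x_i,y_i)}\sum_{j\ne i}\frac{k(x_j,y_i)}{\varphi_j(x_j)}.
$$
For a fixed outcome, choose unit vectors $\xi_i,\eta_i$ with $|\eta_i^*V(y_i)A(x_i)\xi_i|=k(x_i,y_i)$. The matrix
$$
\Big(\frac{\eta_i^*V(y_i)A(x_j)\xi_j}{\varphi_j(x_j)}\Big)_{i,j}
$$
has rank at most $d$. Its principal submatrix on $\{i:Z_i<1\}$ is strictly diagonally dominant, hence invertible. Therefore at most $d$ indices satisfy $Z_i<1$, and so $\sum_i\PP(Z_i<1)\le d$.

On the other hand, put $\kappa_j(y)=\int k(x,y)\,d\mu_j(x)$. For fixed $y$, the expectation of $k(x_j,y)/\varphi_j(x_j)$ is at most $\kappa_j(y)$. By independence, and since $\int\varphi_i\,d\mu_i=1$,
$$
\E Z_i\le\sum_{j\ne i}\frac1{m_{ii}}\iint\varphi_i(x)\kappa_j(y)\,d\mu_i(x)\,d\nu_i(y)=\sum_{j\ne i}\frac{m_{ij}}{m_{ii}}.
$$
Markov's inequality gives $\PP(Z_i<1)\ge\theta_i$, and the lemma follows.
\end{proof}

The next two lemmas will give the lower estimate in \eqref{eq:all}. The first step in the proof of Lemma~\ref{le:greedy} is the usual argument showing that the identity of a $d$-dimensional normed space has $2$-summing norm at most $\sqrt d$, see \cite{GG} and \cite[Chapter~4]{DJT}.

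\begin{lemma}\label{le:greedy}
Let $\mathcal R\subset\C^d$ be a bounded set and $\rho(\zeta)=\sup_{\xi\in\mathcal R}|\zeta^*\xi|$. Let $Z$ be a random vector with $\rho(Z)=1$ almost surely. Then there are $\xi_1,\dots,\xi_n\in\mathcal R$, with $n\le8d$, such that
$$
\PP\Big(\sum_{i=1}^n|Z^*\xi_i|^2\ge1\Big)\ge\frac12.
$$
\end{lemma}

\begin{proof}
After projecting $Z$ onto the span of $\mathcal R$, we may assume that $Z$ is bounded. Let $E$ be an event with $\PP(E)\ge\frac12$, and put
$$
G=\E(\chi_EZZ^*),\qquad \gamma=\sup_{\xi\in\mathcal R}\xi^*G\xi.
$$
Almost surely on $E$, the vector $Z$ lies in the range of $G$. If $G^+$ is the pseudoinverse of $G$, this gives $|Z^*\xi|^2\le(Z^*G^+Z)(\xi^*G\xi)$ for all $\xi$, and thus $1\le\gamma Z^*G^+Z$. Integrating over $E$ we get $\frac12\le\gamma\tr G^+G\le\gamma d$. So there is $\xi\in\mathcal R$ with $\E(\chi_E|Z^*\xi|^2)\ge\frac1{4d}$.

Now start with $Q_0=0$. As long as $\PP(Q_n<1)>\frac12$, apply the above to $E=\{Q_n<1\}$ to obtain $\xi_{n+1}$, and put $Q_{n+1}=Q_n+|Z^*\xi_{n+1}|^2$. Since $|Z^*\xi_{n+1}|\le1$, each step increases $\E\min\{Q_n,2\}$ by at least $\frac1{4d}$. So the process stops after at most $8d$ steps.
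\end{proof}

\begin{lemma}\label{le:rect}
Let $\alpha$ be as in Theorem~\ref{th:all}. Then $[X,Y]\lesssim d^\alpha\nm{S_{X,Y}}$ for all bounded measurable sets $X,Y$.
\end{lemma}

\begin{proof}
Write $S=S_{X,Y}$ and $\mathcal R=\{\int_XAf:\nm f_p\le1\}$. The seminorm of Lemma~\ref{le:greedy} is then $\rho(\zeta)=\nm{A^*\zeta}_{L^{p'}(X)}$. Let $\varepsilon=(\varepsilon_1,\dots,\varepsilon_d)^T$ and $\zeta=V(y)^*\varepsilon$. The operator norm is dominated by the Hilbert--Schmidt norm, so Lemma~\ref{le:KK} gives
$$
k(x,y)\le\big(\E|A(x)^*\zeta|^2\big)^{\frac12}\lesssim\E|A(x)^*\zeta|.
$$
By Minkowski's inequality and Lemma~\ref{le:KK} again,
$$
[X,Y]^q\lesssim\int_Y\E\rho(\zeta)^q\,dy=:\Xi.
$$
We may assume that $\Xi>0$. Let $Z=\zeta/\rho(\zeta)$, regarded as a random vector with respect to the probability measure $\Xi^{-1}\rho(\zeta)^q\,dy\,d\PP$, and write $\E_Z$ for the corresponding expectation. For $f\in L^p(X;\C^d)$ and $\xi=\int_XAf$,
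\begin{equation}\label{eq:Z}
\Xi\,\E_Z|Z^*\xi|^q\le\int_Y\E|\varepsilon^TV(y)\xi|^q\,dy\lesssim\nm{Sf}_q^q\le\nm S^q\nm f_p^q.
\end{equation}

Take $\xi_i=\int_XAf_i$, $1\le i\le n\le8d$, from Lemma~\ref{le:greedy}, with $\nm{f_i}_p\le1$. Then $Q=\sum_i|Z^*\xi_i|^2$ satisfies $\E_ZQ^{q/2}\ge\frac12$. Since
$$
Q^{\frac q2}\le n^{\max\{0,\frac q2-1\}}\sum_i|Z^*\xi_i|^q,
$$
adding \eqref{eq:Z} over the functions $f_i$ yields $\Xi\lesssim d^{\max\{1,q/2\}}\nm S^q$. If instead we apply \eqref{eq:Z} to $\sum_i\varepsilon_if_i$ and average over the signs, Lemma~\ref{le:KK} yields $\Xi\lesssim d^{q/\min\{p,2\}}\nm S^q$. The smaller of these two exponents is $q\alpha$.
\end{proof}

Finally, it will be convenient to build our examples with degenerate weights. They can be approximated by genuine ones, as is done in \cite[Section~5]{Ch}.

\begin{lemma}\label{le:ex}
\begin{itemize}
\item[(i)] Let $A,V$ be positive semidefinite and satisfy \eqref{eq:standing}. Then there is a family of pairs of matrix weights whose quantities $N_{p,q}$, $M_p$ and $B_{p,q}$ converge to those of $A,V$.
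\item[(ii)] Let $\kappa(x,y)=\sum_{j=1}^dv_j(y)a_j(x)$ be a scalar kernel. Then there are positive semidefinite $A,V$, with $\nm A=|a|$ and $\nm V=|v|$, for which $k=|\kappa|$ and for which $N_{p,q}$ and $M_p$ are those of the operator $h\mapsto\int_0^y\kappa(x,y)h(x)\,dx$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Take $U_\tau(x)=(A(x)+\tau e^{-x}I)^{-1}$ and $V_\tau(y)=V(y)+\tau e^{-y}I$, where $0<\tau<1$. The matrix kernel $V(y)A(x)$ changes by at most $C\tau e^{-x-y}$ in norm, with $C$ independent of $\tau$. Raised to the power $\min\{1,q\}$, each of the three quantities is a subadditive function of the matrix kernel (for $M_p$ take $q=p$). For a kernel dominated by $e^{-x-y}$, each of them is at most $\nm{e^{-x}}_{p'}\nm{e^{-y}}_q$. When $q<p$, both facts use that $r\ge q$. Now let $\tau\to0$.

(ii) Take $A=aa^*/|a|$ and $V=\bar vv^T/|v|$, with the value $0$ where the denominator vanishes. Then
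$$
V(y)A(x)=\frac{\bar v(y)}{|v(y)|}\,\kappa(x,y)\,\frac{a(x)^*}{|a(x)|},
$$
and the assertions follow.
\end{proof}

\section{Sharp constants for $p=q$}\label{sec:diag}

\begin{Prf}{Theorem~\ref{th:diag}}
The first two inequalities in \eqref{eq:diagM} are clear. Assume \eqref{eq:standing}. By duality and density, it suffices to estimate
$$
\mathcal I=\iint_{0<x<y<R}k(x,y)f(x)g(y)\,dx\,dy
$$
for positive continuous functions $f,g$ on $[0,R]$ with $\nm f_p=\nm g_{p'}=1$. The functions $\Phi(x)=\int_0^xf^p$ and $\Psi(y)=\int_0^yg^{p'}$ are $C^1$ diffeomorphisms of $[0,R]$ onto $[0,1]$.

For $0<t<R$, let $J_t$ be the interval $0<s<\min\{p'\Phi(t),\,p(1-\Psi(t))\}$. For $s\in J_t$, define $x=x_t(s)<t$ and $y=y_t(s)>t$ by
$$
\Phi(x)=\Phi(t)-\frac s{p'},\qquad \Psi(y)=\Psi(t)+\frac sp.
$$
Given $x<y$, the function $t\mapsto p'(\Phi(t)-\Phi(x))-p(\Psi(y)-\Psi(t))$ is strictly increasing and changes sign in $(x,y)$. So $(t,s)\mapsto(x,y)$ is a bijection onto the triangle $\{0<x<y<R\}$, and computing the Jacobian we get
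$$
f(x)^pg(y)^{p'}\,dx\,dy=w(t)\,dt\,ds,\qquad w=\frac{f^p}p+\frac{g^{p'}}{p'}.
$$
Consequently,
\begin{equation}\label{eq:foliation}
\mathcal I=\int_0^Rw(t)\int_{J_t}\nm{V_t(s)A_t(s)}\,ds\,dt,\qquad\int_0^Rw(t)\,dt=1,
\end{equation}
where
$$
A_t(s)=f(x_t(s))^{1-p}A(x_t(s)),\qquad V_t(s)=g(y_t(s))^{1-p'}V(y_t(s)).
$$

Fix $t$. Along the curves $x_t$ and $y_t$ we have $|ds|=p'f(x)^p|dx|$ and $ds=p\,g(y)^{p'}dy$. Given $\phi\in L^p(J_t;\C^d)$, define $h$ on $(0,t)$ by $h(x_t(s))=p'f(x_t(s))\phi(s)$, and by $0$ at the remaining points. Then
$$
\int_0^tAh=\int_{J_t}A_t\phi,\qquad\nm h_p=(p')^{\frac1{p'}}\nm\phi_p.
$$
Since $(1-p')p=-p'$, we also have
$$
\int_{J_t}|V_t(s)\xi|^p\,ds\le p\int_t^R|V(y)\xi|^p\,dy,\qquad\xi\in\C^d.
$$
Hence the operator $S_{J_t,J_t}$ associated with $A_t,V_t$ has norm at most $c_pM_p$. The same two substitutions show that the mixed norm $[J_t,J_t]$ associated with $A_t,V_t$ is at most $c_pB_{p,p}$. By Lemma~\ref{le:trace}, the inner integral in \eqref{eq:foliation} is at most $c_pdM_p$, and at most $c_pd^{1/p'}B_{p,p}$ if $p\ge2$. This proves \eqref{eq:diagM} and \eqref{eq:diagB}.

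Next, we show that the constants are optimal. For $\Lambda>1$, put $\lambda_j=\Lambda^j$ and
\begin{equation}\label{eq:kappa}
\kappa(x,y)=\sum_{j=1}^d\lambda_je^{-\lambda_j(y-x)},\qquad 0<x,y<1,
\end{equation}
with $\kappa=0$ elsewhere. By Lemma~\ref{le:ex}, it is enough to consider this scalar kernel. The image of $\chi_{(0,1)}$ is $\sum_j(1-e^{-\lambda_jy})$ on $(0,1)$, so
\begin{equation}\label{eq:Nlower}
N_{p,q}\ge d-o(1),\qquad\Lambda\to\infty.
\end{equation}
For $0<x<t<y<1$,
$$
\kappa(x,y)=\frac1{c_p}\sum_{j=1}^de_j(y-t)\,\tilde e_j(t-x),
$$
where $e_j(s)=(p\lambda_j)^{1/p}e^{-\lambda_js}$ and $\tilde e_j(s)=(p'\lambda_j)^{1/p'}e^{-\lambda_js}$ are unit vectors of $L^p(0,\infty)$ and $L^{p'}(0,\infty)$, respectively. Multiply both by the indicator of $(\Lambda^{-j-\frac12},\Lambda^{-j+\frac12})$. As $\Lambda\to\infty$, this changes them by $o(1)$ in norm. The $d$ intervals are disjoint, so the modified sum has operator norm at most $1$ on $L^p$, and mixed norm at most $d^{1/p}$. Therefore
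\begin{equation}\label{eq:MBupper}
M_p\le\frac{1+o(1)}{c_p},\qquad B_{p,p}\le\frac{d^{\frac1p}+o(1)}{c_p},\qquad 1<p<\infty.
\end{equation}
Together with \eqref{eq:Nlower}, this completes the proof.
\end{Prf}

\section{The remaining exponents}\label{sec:all}

We keep assumption \eqref{eq:standing}. Let $f,g\ge0$ be integrable on $(0,R)$, let $w>0$ be integrable on $(0,R)$, and put
$$
\Phi(x)=\int_0^xw,\qquad L=\Phi(R).
$$
Denote by $\pi$ the image of the finite measure $\chi_{\{x<y\}}k(x,y)f(x)g(y)\,dx\,dy$ under the map $(x,y)\mapsto(\Phi(x),\Phi(y))$, and by $\nm\pi$ its total mass. Define
$$
D(t,\delta)=\frac1\delta\,\pi\big((t-\delta,t)\times(t+\delta,t+2\delta)\big),\qquad t\in\R,\quad\delta>0.
$$
Observe that $D(t,\delta)=0$ unless $0<t<L$ and $\delta<L$.

\begin{lemma}\label{le:scales}
Let $\Gamma=2^{12}$. Then
\begin{equation}\label{eq:total}
\int_\R\int_0^\infty D(t,\delta)\,\frac{d\delta}\delta\,dt=\gamma\nm\pi,\qquad\gamma=\log\frac{27}{16}\in\Big(\frac12,1\Big).
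\end{equation}
Moreover, for each Borel set $\G\subset\R\times(0,\infty)$ and $1\le s\le\infty$,
\begin{equation}\label{eq:good}
\iint_\G D(t,\delta)\,\frac{d\delta}\delta\,dt\le9L\,d^{\frac1{s'}}\sup_{t,\delta}\big\|\big((D\chi_\G)(t,\Gamma^n\delta)\big)_{n\in\Z}\big\|_{\ell^s}+\frac14\nm\pi.
\end{equation}
\end{lemma}

\begin{proof}
Let $\sigma>0$, and let $\pi'$ be any finite positive measure on $\{u<v\}$. The measure $\delta^{-2}\,d\delta\,dt$ is invariant under translations in $t$ and under dilations, so Fubini's theorem gives
\begin{equation}\label{eq:fubini}
\int_\R\int_0^\infty\pi'\big((t-\sigma\delta,t)\times(t+\delta,t+2\delta)\big)\frac{d\delta}{\delta^2}\,dt=\gamma(\sigma)\nm{\pi'},
\end{equation}
where
$$
\gamma(\sigma)=\int_0^\infty\big|(0,\sigma\delta)\cap(1-2\delta,1-\delta)\big|\,\frac{d\delta}{\delta^2}.
$$
The intersection is empty unless $\frac1{2+\sigma}<\delta<1$, and its length is at most $\min\{1,\sigma\}\delta$. Thus $\gamma(\sigma)\le\min\{1,\sigma\}\log(2+\sigma)$. Also,
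$$
\gamma(1)=\int_{1/3}^{1/2}\frac{3\delta-1}{\delta^2}\,d\delta+\int_{1/2}^1\frac{1-\delta}{\delta^2}\,d\delta=\log\frac{27}{16},
$$
which proves \eqref{eq:total}.

Now fix $0<t<L$ and $1\le\delta<\Gamma$. Put $\delta_n=\Gamma^n\delta$ and
$$
X_n=\Phi^{-1}\big((t-\delta_n,t)\big),\qquad Y_n=\Phi^{-1}\big((t+\delta_n,t+2\delta_n)\big).
$$
Consider the measures $d\mu_n=\delta_n^{-1/2}f\chi_{X_n}\,dx$ and $d\nu_n=\delta_n^{-1/2}g\chi_{Y_n}\,dy$. Every $X_j$ lies to the left of every $Y_i$, so in the notation of Lemma~\ref{le:dom},
$$
m_{ij}=\frac{\pi\big((t-\delta_j,t)\times(t+\delta_i,t+2\delta_i)\big)}{\sqrt{\delta_i\delta_j}},\qquad m_{ii}=D(t,\delta_i).
$$
Apply \eqref{eq:dom} to the indices $n$ with $(t,\delta_n)\in\G$, and integrate over $(0,L)\times[1,\Gamma)$ with respect to $dt\,d\delta/\delta$. The left-hand side becomes that of \eqref{eq:good}. Since $\log\Gamma<9$, the first term on the right is bounded by the first term in \eqref{eq:good}. By \eqref{eq:fubini}, the off-diagonal terms contribute at most $\nm\pi$ times
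$$
\sum_{j\ne0}\Gamma^{-\frac j2}\gamma(\Gamma^j)\le\sum_{j\ge1}64^{-j}\big(\log(2+\Gamma^j)+\log3\big)\le\sum_{j\ge1}\frac{10j}{64^j}<\frac14.
$$
This proves \eqref{eq:good}.
\end{proof}

\begin{Prf}{Theorem~\ref{th:cover}}
By monotone convergence, we may assume that \eqref{eq:standing} holds and that $f,g$ are bounded. Then the left-hand side is a finite number $\mathcal I$, which we may assume to be positive. Choose
$$
w(x)=\frac{\mathcal I}R+f(x)\int_x^Rk(x,y)g(y)\,dy.
$$
Then $\nm\pi=\mathcal I$, $L=2\mathcal I$, and $\pi(E\times\R)\le|E|$ for each Borel set $E$.

Let $\G=\{D\le\frac1{144d}\}$. By \eqref{eq:good} with $s=\infty$, the integral of $D$ over $\G$ is at most $\frac38\mathcal I$. So, by \eqref{eq:total}, the integral over the complement $\G^c$ is at least $\frac18\mathcal I$. Consider the open set
$$
O=\bigcup_{(t,\delta)\in\G^c}(t-\delta,t+2\delta).
$$
The values of $D$ on $\G^c$ only involve the restriction of $\pi$ to $O\times\R$. Applying \eqref{eq:fubini} to this restriction, we obtain
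$$
\frac{\mathcal I}8\le\gamma\,\pi(O\times\R)\le|O|.
$$
Take a compact subset of $O$ of measure at least $\mathcal I/9$. The Vitali covering lemma provides finitely many $(\tau_i,\delta_i)\in\G^c$ such that the intervals $(\tau_i-\delta_i,\tau_i+2\delta_i)$ are disjoint and $\sum_i9\delta_i\ge\mathcal I/9$. Hence
$$
\sum_i\pi\big((\tau_i-\delta_i,\tau_i)\times(\tau_i,\tau_i+2\delta_i)\big)\ge\sum_i\delta_iD(\tau_i,\delta_i)\ge\frac{\mathcal I}{81\cdot144\,d}.
$$
The preimages under $\Phi$ of these intervals, cut at $t_i=\Phi^{-1}(\tau_i)$, form a system of cuts. This proves the theorem.
\end{Prf}

\begin{Prf}{Theorem~\ref{th:all}}
We first prove the upper estimate, then the lower one, and finally we give the examples.

\smallskip
\emph{The upper estimate for $p\le q$.} Let $f,g$ be positive and continuous on $[0,R]$, with $\nm f_p=\nm g_{q'}=1$. We have to estimate $\nm\pi$. Take $w=f^p+g^{q'}$, so that $L=2$. For $0<t<2$ and $\delta>0$, put
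$$
X(\delta)=\Phi^{-1}\big((t-\delta,t)\big),\qquad Y(\delta)=\Phi^{-1}\big((t+\delta,t+2\delta)\big).
$$
The integral of $w$ over each of these sets is at most $\delta$, so H\"older's inequality gives
\begin{equation}\label{eq:Dbound}
D(t,\delta)\le[X(\delta),Y(\delta)]\,\delta^{\frac1p-\frac1q}.
\end{equation}
If $p<q$, then \eqref{eq:total} and \eqref{eq:Dbound} yield
$$
\frac12\nm\pi\le2B_{p,q}\int_0^2\delta^{\frac1p-\frac1q}\,\frac{d\delta}\delta\lesssim B_{p,q}.
$$
This case is essentially the argument of \cite{CK}.

Let $p=q$. The sets $Y(\Gamma^n\delta)$, $n\in\Z$, are disjoint and lie to the right of $\Phi^{-1}(t)$, while the sets $X(\Gamma^n\delta)$ lie to the left of this point. So \eqref{eq:Dbound} implies that $\sum_nD(t,\Gamma^n\delta)^p\le B_{p,p}^p$. We use \eqref{eq:total}, and \eqref{eq:good} with $s=p$ and $\G=\R\times(0,\infty)$, to get
$$
\frac12\nm\pi\le18\,d^{\frac1{p'}}B_{p,p}+\frac14\nm\pi.
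$$
Since $\nm\pi<\infty$, it follows that $\nm\K_{p,p}\le72\,d^{1/p'}B_{p,p}$.

\smallskip
\emph{The upper estimate for $q<p$.} Let $f\ge0$ with $\nm f_p=1$. Assume first that $q\ge1$, and let $g\ge0$ with $\nm g_{q'}=1$. Since $\frac1r+\frac1p+\frac1{q'}=1$, each of the sums in Theorem~\ref{th:cover} is at most
$$
\sum_i[(a_i,t_i),(t_i,b_i)]\,\nm f_{L^p(a_i,t_i)}\nm g_{L^{q'}(t_i,b_i)}\le B_{p,q}.
$$
Thus $\nm\K_{p,q}\le CdB_{p,q}$.

Now let $q<1$. Put $h=\K f$ and $g=(h+\tau)^{q-1}$, where $\tau>0$. For a system of cuts and $y\in(t_i,b_i)$, the function $h_i(y)=\int_{a_i}^{t_i}k(x,y)f(x)\,dx$ satisfies $h_i\le h$, and so $h_ig\le h_i^q$. Since $\frac qr+\frac qp=1$,
$$
\sum_i\int_{t_i}^{b_i}h_ig\le\sum_i[(a_i,t_i),(t_i,b_i)]^q\,\nm f_{L^p(a_i,t_i)}^q\le B_{p,q}^q.
$$
Theorem~\ref{th:cover} gives $\int h(h+\tau)^{q-1}\le CdB_{p,q}^q$. Letting $\tau\to0$, we conclude that $\nm\K_{p,q}\le(Cd)^{1/q}B_{p,q}$.

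\smallskip
\emph{The lower estimate.} If $X$ lies to the left of $Y$, then $\nm{S_{X,Y}}\le N_{p,q}$. So for $p\le q$ the estimate follows from Lemma~\ref{le:rect}.

Let $q<p$, fix a system of cuts, and put $s_i=\nm{S_{(a_i,t_i),(t_i,b_i)}}$. We may discard the indices with $s_i=0$. Choose bounded functions $f_i$, with compact support in $(a_i,t_i)$, such that $\nm{f_i}_p=1$ and $\nm{Hf_i}_{L^q(t_i,b_i)}\ge s_i/2$. Let
$$
f=\sum_i\varepsilon_is_i^{r/p}f_i,\qquad\text{so that}\qquad\nm f_p^p=\sum_is_i^r.
$$
For any two vectors, $\max\{|u+v|,|u-v|\}\ge|u|$. Conditioning on the signs other than $\varepsilon_i$, we deduce that $\E|Hf(y)|^q\ge\frac12s_i^{rq/p}|Hf_i(y)|^q$. We integrate over $(t_i,b_i)$, sum in $i$, and use that $q+\frac{rq}p=r$, to obtain
$$
\sum_is_i^r\lesssim\E\nm{Hf}_q^q\le N_{p,q}^q\Big(\sum_is_i^r\Big)^{\frac qp}.
$$
Hence $(\sum_is_i^r)^{1/r}\lesssim N_{p,q}$, and Lemma~\ref{le:rect} gives $B_{p,q}\lesssim d^\alpha N_{p,q}$.

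\smallskip
\emph{Optimality of $\alpha$.} By Lemma~\ref{le:ex}, here and below we may use semidefinite weights and scalar kernels.

Let $A=\chi_{(0,1)}I$. Split $(1,2)$ into $2^d$ equal intervals indexed by $\epsilon\in\{-1,1\}^d$, put $V=\epsilon\epsilon^T/\sqrt d$ on the corresponding interval, and put $V=0$ elsewhere. Then $k=\sqrt d$ on $(0,1)\times(1,2)$, so $B_{p,q}\ge\sqrt d$. On the interval indexed by $\epsilon$ we have $|Hf|=|\epsilon^T\int_0^1f|$, so $N_{p,q}\lesssim1$ by Lemma~\ref{le:KK}.

Next, let $P_j$ be the orthogonal projection onto the $j$-th coordinate, and take
$$
A=\sum_{j=1}^d\chi_{(j-1,j)}P_j,\qquad V=\sum_{j=1}^d\chi_{(d+j-1,d+j)}P_j.
$$
Then $B_{p,q}\ge d^{1/q}$, while $N_{p,q}=d^{\max\{0,\frac1q-\frac1p\}}$ is the norm of the identity $\ell^p_d\to\ell^q_d$. Thus $B_{p,q}/N_{p,q}\ge d^{1/\max\{p,q\}}$. One of these two examples attains the power $\alpha$.

\smallskip
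\emph{Optimality of $\beta$.} If $p<q$, the kernel $\chi_{(0,1)}(x)\chi_{(1,2)}(y)$ has $N_{p,q}=B_{p,q}=1$. If $p=q$, use \eqref{eq:Nlower} and \eqref{eq:MBupper}.

Let $q<p$. Our kernels will be supported in $(0,1)^2$, so it suffices to consider cuts $0\le a<t<b\le1$. Put $\ell=b-a$ and $\ell_j=\min\{\ell,1/\lambda_j\}$, where $\lambda_j=\Lambda^j$. Since $\frac1{p'}+\frac1q=1+\frac1r$,
$$
\lambda_j\ell_j^{\frac1{p'}+\frac1q}=\ell^{\frac1r}\min\big\{\lambda_j\ell,(\lambda_j\ell)^{-\frac1r}\big\}.
$$
Let $s=\min\{1,q\}$. Summing two geometric series, we see that for all large $\Lambda$,
\begin{equation}\label{eq:geom}
\sum_{j=1}^d\Big(\lambda_j\ell_j^{\frac1{p'}+\frac1q}\Big)^s\le3\,\ell^{\frac sr}.
\end{equation}

If $q\ge1$, take the kernel \eqref{eq:kappa}. For $1\le u<\infty$, the norm of $e^{-\lambda_jx}$ in $L^u(0,\ell)$ is at most $\ell_j^{1/u}$. So \eqref{eq:geom} gives $[(a,t),(t,b)]\le3\ell^{1/r}$, and therefore $B_{p,q}\le3$. By \eqref{eq:Nlower}, $N_{p,q}\ge d/2$ for large $\Lambda$.

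If $q<1$, let $n$ be a positive integer, let $E_j=\{y\in(0,1):\lfloor dny\rfloor\equiv j\pmod d\}$, and take
$$
\kappa(x,y)=d^{\frac1q}\sum_{j=1}^d\chi_{E_j}(y)\lambda_je^{-\lambda_j(y-x)},\qquad0<x,y<1.
$$
Testing on $\chi_{(0,1)}$, we get $N_{p,q}^q\ge d\int_0^1(1-e^{-\Lambda y})^q\,dy\ge d/2$ for large $\Lambda$. Each interval $J\subset(t,b)$ satisfies $d|E_j\cap J|\le|J|+d\min\{\ell,\frac1n\}$, and $\min\{\ell,\frac1n\}\le n^{-q}\ell^{1-q}$. Integrating over the level sets of the exponential, we obtain
$$
d\int_{E_j\cap(t,b)}e^{-q\lambda_j(y-t)}\,dy\le\frac{\ell_j}q+d\,n^{-q}\ell^{1-q}.
$$
The sets $E_j$ are disjoint and $\frac q{p'}+1-q=\frac qr$. So \eqref{eq:geom} yields
$$
[(a,t),(t,b)]^q\le\sum_{j=1}^d\lambda_j^q\ell_j^{\frac q{p'}}\Big(\frac{\ell_j}q+d\,n^{-q}\ell^{1-q}\Big)\le\Big(\frac3q+d^2\Big(\frac{\lambda_d}n\Big)^q\Big)\ell^{\frac qr}.
$$
Choosing $n$ large, we get $B_{p,q}\lesssim1$, whereas $N_{p,q}\gtrsim d^{1/q}$. The proof is complete.
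\end{Prf}

\section{Further comments}\label{sec:fc}

The upper estimates for $q<p$ only use Theorem~\ref{th:cover} and H\"older's inequality, so they remain true for $p=1$ and $p=\infty$. For $1\le q<p\le\infty$, this replaces the constant $2(9^d-1)$ in Theorem~\ref{th:chen}(ii) by $Cd$, with $C$ absolute. The proof of the lower estimate also works for these two values of $p$ if $d^\alpha$ is replaced by $d^{\max\{1/2,1/q\}}$, because that bound in Lemma~\ref{le:rect} does not use the second part of Lemma~\ref{le:KK}. So, when $0<q<1$, the condition $B_{p,q}<\infty$ characterizes \eqref{eq:hardy} for all $1\le p\le\infty$.

By Lemma~\ref{le:ex}(ii), our results apply to every scalar Volterra operator with a degenerate kernel $\sum_{j=1}^dv_j(y)a_j(x)$, with no restriction on the signs of the terms. For instance, let $\mathcal L$ be a linear differential operator of order $d$ with leading coefficient $1$ and with the other coefficients locally integrable on $[0,\infty)$. Its Cauchy kernel $\mathcal C(x,y)$ has this form. If $u,v$ are positive measurable functions, then the best constant in
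$$
\nm{vF}_q\le N\nm{u\,\mathcal LF}_p,\qquad F(0)=F'(0)=\dots=F^{(d-1)}(0)=0,
$$
obeys Theorems~\ref{th:diag} and~\ref{th:all} with $k(x,y)=v(y)|\mathcal C(x,y)|/u(x)$. The constants depend on $\mathcal L$ only through its order.

Finally, Theorem~\ref{th:all} determines the powers of $d$ but not the exact constants in front of them. In particular, for $1<p<2$ our proofs show that the supremum of $N_{p,p}/B_{p,p}$ lies between $c_pd^{1/p'}$ and $72\,d^{1/p'}$. We do not know whether \eqref{eq:diagB} holds in this range.

\end{document}
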